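\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title[Well-posedness of the MCTDHF equations]{A short proof of well-posedness
for the multi-configuration time-dependent Hartree--Fock equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

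\begin{abstract}
We give a short, self-contained proof of two theorems of Bardos, Catto, Mauser
and Trabelsi on the multi-configuration time-dependent Hartree--Fock (MCTDHF)
equations with Coulomb interaction. The Cauchy problem is well-posed in the
energy space up to the first time $T^\star$ at which the one-body density matrix
loses rank, and $T^\star=+\infty$ when the energy lies below the ground-state
energy with one orbital less. No fiber bundle, change of gauge or compactness
argument is used. The proof also gives more: the smallest occupation number is
$O((T^\star-t)^2)$ if $T^\star$ is finite, and it has an explicit positive lower
bound under the energy condition. The original statement also asserts that $H^m$
regularity is propagated for every $m\geq1$. We prove this for $m=1,2$, and for
all $m$ when the external potential is smooth. We show that it is false for
$m\geq3$ in the presence of point nuclei.
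\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary treatment of the Cauchy problem for the
\emph{multi-configuration time-dependent Hartree--Fock} (MCTDHF) equations, a
standard model of quantum chemistry for the correlated motion of a few electrons.

Consider $N\geq2$ electrons in $\R^3$ (for $N=1$ the problem is linear). Their
Hamiltonian acts on antisymmetric functions of $(x_1,\dots,x_N)$ by
\[
\cH_N=\sum_{a=1}^N\bH_{x_a}+V,\qquad \bH=-\tfrac12\Delta+U,\qquad
V=\sum_{a<b}v(x_a-x_b).
\]
For a molecule with $L\geq1$ nuclei of charges $z_n>0$ at the points $R_n$,
\begin{equation}\label{coulomb}
U(x)=-\sum_{n=1}^L\frac{z_n}{|x-R_n|},\qquad v(x)=\frac1{|x|}.
\end{equation}
Throughout, we only assume that $U$ and $v$ are real, that $v$ is even, and that
for some constant $\kappa_0$
\begin{equation}\label{hardy}
\|Uf\|+\|v(\cdot-y)f\|\leq\kappa_0\|f\|_{H^1}
\qquad\text{for all }f\in H^1(\R^3),\ y\in\R^3 .
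\end{equation}
For \eqref{coulomb} this follows from Hardy's inequality.

The MCTDHF method approximates the solution of $i\partial_t\Psi=\cH_N\Psi$ by a
linear combination of the Slater determinants of $K\geq N$ orthonormal orbitals
$\Phi=(\phi_1,\dots,\phi_K)$. Both the orbitals and the coefficients $C$ depend
on time. Their equations involve the inverse of the one-body density matrix
$\Gamma(C)$, and nothing prevents this matrix \emph{a priori} from becoming
singular.

\medskip
The Hartree--Fock case $K=N$ with Coulomb forces was solved by Chadam and Glassey
\cite{CG}. Koch and Lubich \cite{KL} treated the multi-configuration Hartree
equations with smooth bounded potentials. For Coulomb forces and general $K$, the
reference is the work of Bardos, Catto, Mauser and Trabelsi \cite{BCMT},
announced in \cite{Tr,AML} and extended to $L^2$ data in \cite{MT}. It contains
two main results. The first \cite[Theorem 4.1]{BCMT} is well-posedness, with
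conservation laws and a blow-up alternative. Its proof endows the ansatz with a
fiber bundle structure, establishes the conservation laws for a second system of
equations, and transfers them by a gauge equivalence theorem. The second
\cite[Theorem 5.1]{BCMT} is an energy criterion for global existence. It is
proved by extracting subsequences and passing to the limit in each term of the
energy, following the stationary theory \cite{Fr,Le}. The easier proof in
\cite{AML} needs the energy to be weakly lower semi-continuous, which is not the
case for \eqref{coulomb} in $\R^3$.

\medskip
We prove both results here (Theorems \ref{thm:cauchy} and \ref{thm:global}) from
three observations. Let $\mu$ denote the smallest eigenvalue of $\Gamma(C)$.
\begin{enumerate}
\item One system of equations is enough. It says that
$i\partial_t\Psi-\cH_N\Psi$ is minus the normal component of $V\Psi$, and this
gives both the variational principle and the conservation of energy. The system
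is polynomial once $\Gamma^{-1}$ is taken as an additional unknown.
\item The coefficients move with speed at most $\|V\Psi\|$, which the energy
bounds however small $\mu$ may be. Hence $\sqrt\mu$ is Lipschitz in time. This is
the blow-up alternative, with a rate.
\item Changing the sign of the least occupied natural orbital does not change the
one-body energy. Hence deleting this orbital costs at most $O(\sqrt\mu)$ in
energy. This is the criterion for global existence, with a bound.
\end{enumerate}

One assertion of \cite[Theorem 4.1]{BCMT} has to be corrected. That theorem is
stated in $H^m$ for all $m\geq1$, but for the potential \eqref{coulomb} the
propagation of $H^m$ regularity is false when $m\geq3$
(Proposition~\ref{prop:H3}). We prove all the other assertions as stated, and we
recover every $m$ when $U$ is smooth.

Several ingredients are borrowed. The product estimate of Lemma
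\ref{lem:product} is of the type used in \cite{CG,BCMT}. The computation in Lemma
\ref{lem:proj}, and the passage from the variational principle to energy
conservation, are classical \cite{Lu,KL,BCMT}. The persistence of regularity and
the approximation of $H^1$ data by $H^2$ data follow \cite{BCMT}. The smallest
singular value is the usual control quantity in dynamical low-rank approximation
\cite{KL2}. The decomposition of $\Psi$ along natural orbitals is used in
\cite{BCMT}, and is an instance of geometric localization \cite{Fr,Le2}. To our
knowledge the arguments (2) and (3) and the resulting bounds \eqref{rate} and
\eqref{gap} are new.

\medskip
Section \ref{sec:ansatz} describes the ansatz and the bounds provided by the
energy. Section \ref{sec:flow} states the equations and derives their
conservation laws. The Cauchy problem is solved in Section \ref{sec:cauchy}, and
the energy criterion is proved in Section \ref{sec:global}. Section
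\ref{sec:ext} comments on other potentials.

\medskip\noindent\textbf{Notation.}
Scalar products $\langle\cdot,\cdot\rangle$ are antilinear in the first argument;
the same symbol denotes the duality between $H^1$ and $H^{-1}$. A norm without
subscript is the $L^2$, Euclidean or Frobenius norm, and
$\|f\|_{H^1}^2=\|f\|^2+\|\nabla f\|^2$. One-particle operators act on each
component of $\Phi$, while $K\times K$ matrices act on its index. The symbol
$\lesssim$ hides a constant that depends only on $N,K,m,\kappa_0$.

\section{The multi-configuration ansatz}\label{sec:ansatz}

\subsection{Coefficients and orbitals}
Let $\cA\subset(\C^K)^{\otimes N}$ be the space of antisymmetric tensors. We view
$\Phi\in L^2(\R^3)^K$ as the linear map from $\C^K$ to $L^2(\R^3)$ that sends the
$k$-th basis vector to $\phi_k$. For $C\in\cA$ we set
\[
\Psi=\pi(C,\Phi)=\Phi^{\otimes N}C
=\sum_{k_1,\dots,k_N}C_{k_1\dots k_N}\,\phi_{k_1}\otimes\dots\otimes\phi_{k_N}
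=\sum_\sigma c_\sigma\Phi_\sigma .
\]
In the last sum $\sigma=\{\sigma_1<\dots<\sigma_N\}\subset\{1,\dots,K\}$,
$\Phi_\sigma=(N!)^{-1/2}\det(\phi_{\sigma_a}(x_b))$ is a Slater determinant, and
$c_\sigma=\sqrt{N!}\,C_{\sigma_1\dots\sigma_N}$. Thus
$\|C\|^2=\sum_\sigma|c_\sigma|^2$. Let $\cF_{N,K}$ be the set of pairs $(C,\Phi)$
with $\|C\|=1$ and $\Phi$ orthonormal. For such a pair $\Phi^{\otimes N}$ is an
isometry and $\|\Psi\|=1$.

\subsection{Density matrices}
With $J$ running over the remaining indices, put
\[
\Gamma(C)_{kl}=N\sum_J\overline{C_{kJ}}\,C_{lJ},\qquad
\Gamma^{(2)}(C)_{ij,kl}=N(N-1)\sum_J\overline{C_{ijJ}}\,C_{klJ}.
\]
The matrix $\Gamma$ is Hermitian and non-negative, and
$\Gamma_{kk}=\sum_{\sigma\ni k}|c_\sigma|^2$. Let $\mu(C)$ be its smallest
eigenvalue. As in \cite{BCMT}, $\partial\cF_{N,K}$ denotes the subset of
$\cF_{N,K}$ on which $\mu>0$ (\emph{full rank}). There
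$1/\mu\leq\|\Gamma^{-1}\|\leq\sqrt K/\mu$. Since
\[
\sqrt{\mu(C)}=\min_{\xi\in\C^K,\ \|\xi\|=1}
\Big(N\sum_J\Big|\sum_l\xi_lC_{lJ}\Big|^2\Big)^{1/2}
\]
is a minimum of seminorms that are all bounded by $\sqrt N\|C\|$, we have
\begin{equation}\label{lip}
\big|\sqrt{\mu(C)}-\sqrt{\mu(C')}\big|\leq\sqrt N\,\|C-C'\|.
\end{equation}

\subsection{Energy bounds}
Applying \eqref{hardy} in one variable at a time, we find $\kappa>0$ such that
\begin{equation}\label{hardyN}
\Big\|\sum_aU(x_a)\Theta\Big\|+\|V\Theta\|\leq\kappa\|\Theta\|_{H^1}
\qquad\text{for all }\Theta\in H^1(\R^{3N}).
\end{equation}
The energy is therefore a continuous quadratic form on $H^1(\R^{3N})$:
\[
\cE(\Theta)=\cE_0(\Theta)+\langle\Theta,V\Theta\rangle,\qquad
\cE_0(\Theta)=\tfrac12\|\nabla\Theta\|^2+\sum_a\langle\Theta,U(x_a)\Theta\rangle .
\]
Let $(C,\Phi)\in\cF_{N,K}$ with $\Phi\in(H^1)^K$, and $\Psi=\pi(C,\Phi)$.
Integrating out all variables but one gives
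\begin{equation}\label{onebody}
\|\nabla\Psi\|^2=\sum_{k,l}\Gamma_{kl}\langle\nabla\phi_k,\nabla\phi_l\rangle,
\qquad
\cE_0(\Psi)=\sum_{k,l}\Gamma_{kl}\langle\phi_k,\bH\phi_l\rangle .
\end{equation}

\begin{lem}\label{lem:energy}
For such a pair, let $E=\cE(\Psi)$ and $\rho=\kappa+\sqrt{\kappa^2+1+2E}$. Then
\[
\|\Psi\|_{H^1}\leq\rho,\qquad \|V\Psi\|\leq\kappa\rho,\qquad
\mu(C)\,\|\nabla\Phi\|^2\leq\rho^2 .
\]
\end{lem}

\begin{proof}
By \eqref{hardyN}, $E\geq\frac12(\|\Psi\|_{H^1}^2-1)-\kappa\|\Psi\|_{H^1}$. This
shows that $\kappa^2+1+2E\geq0$ and gives the first bound. The second follows
from \eqref{hardyN}, and the third from \eqref{onebody} and $\Gamma\geq\mu\I$.
\end{proof}

\section{Flow on the set of ansatz}\label{sec:flow}

\subsection{The working equations}
For $\Phi\in(H^1)^K$ let $w_{jl}=v*(\overline{\phi_j}\phi_l)$. These functions are
bounded, because \eqref{hardy} and the Cauchy--Schwarz inequality give
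\begin{equation}\label{sup}
\|v*(\bar fg)\|_{L^\infty}\leq
\kappa_0\min\big(\|f\|_{H^1}\|g\|,\ \|f\|\,\|g\|_{H^1}\big).
\end{equation}
Let $v^\Phi$ be the Hermitian matrix on $\C^K\otimes\C^K$ with entries
$v^\Phi_{ij,kl}=\langle\phi_i,w_{jl}\phi_k\rangle$, and let $v^\Phi_{(a,b)}$ be
its action on the $a$-th and $b$-th factors of $(\C^K)^{\otimes N}$. Define
\[
\K[\Phi]=\sum_{a<b}v^\Phi_{(a,b)},\qquad
\W[C,\Phi]_{ik}=\sum_{j,l}\Gamma^{(2)}(C)_{ij,kl}\,w_{jl},\qquad
\bP_\Phi f=\sum_k\langle\phi_k,f\rangle\phi_k .
\]
The operator $\K[\Phi]$ is Hermitian and commutes with permutations of the
factors, so it preserves $\cA$. For orthonormal $\Phi$,
\begin{equation}\label{K}
\K[\Phi]=(\Phi^{\otimes N})^*\,V\,\Phi^{\otimes N};
\end{equation}
that is, $\K[\Phi]$ is the matrix of $V$ in the determinants $\Phi_\sigma$. In
this notation the MCTDHF equations, in the form called \emph{working equations}
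in \cite{BCMT,MT}, are
\begin{equation}\label{working}
\left\{
\begin{aligned}
i\,\frac{dC}{dt}&=\K[\Phi]\,C,\\
i\,\Gamma(C)\,\partial_t\Phi&=\Gamma(C)\,\bH\Phi+(1-\bP_\Phi)\,\W[C,\Phi]\,\Phi .
\end{aligned}\right.
\end{equation}
When $\Gamma(C)$ is invertible the second equation reads
\begin{equation}\label{F}
i\partial_t\Phi=\bH\Phi+F,\qquad F=\Gamma(C)^{-1}(1-\bP_\Phi)\W[C,\Phi]\Phi .
\end{equation}

\subsection{The tangent space}
Fix $(C,\Phi)\in\partial\cF_{N,K}$ and let $S$ be the span of the $\phi_k$. The
differential of $\pi$ at this point is
\[
D(c,\zeta)=\Phi^{\otimes N}c+
\sum_{a=1}^N\big(\Phi^{\otimes(a-1)}\otimes\zeta\otimes\Phi^{\otimes(N-a)}\big)C,
\qquad c\in\cA,\ \zeta\in(L^2)^K .
\]
The \emph{tangent space} $\mathbf T_\Psi$ is the range of $D$. If
$\zeta\in S^K$, then $D(0,\zeta)$ is an antisymmetric element of $S^{\otimes N}$
and so has the form $D(c,0)$. Hence every tangent vector can be written
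$D(c,\zeta)$ with $\zeta\in(S^\perp)^K$.

\begin{lem}\label{lem:proj}
If $\Phi\in(H^1)^K$, then $D(\K[\Phi]C,F)-V\Psi$ is orthogonal to
$\mathbf T_\Psi$.
\end{lem}

\begin{proof}
Let $c\in\cA$ and $\zeta\in(S^\perp)^K$, and note that $F\in(S^\perp)^K$. The
$N+1$ terms of $D(c,\zeta)$ lie in the mutually orthogonal spaces $S^{\otimes N}$
and $S^{\otimes(a-1)}\otimes S^\perp\otimes S^{\otimes(N-a)}$, and so do those of
$D(\K C,F)$. By the definitions of $\Gamma$ and $F$,
\[
\langle D(c,\zeta),D(\K C,F)\rangle
=\langle c,\K C\rangle+\langle\zeta,\Gamma F\rangle
=\langle c,\K C\rangle+\langle\zeta,\W\Phi\rangle .
\]
On the other hand, \eqref{K} and antisymmetry give
\[
\langle D(c,\zeta),V\Psi\rangle=\langle c,\K C\rangle+
N\big\langle(\zeta\otimes\Phi^{\otimes(N-1)})C,\,V\Psi\big\rangle .
\]
In the last bracket the terms $v(x_a-x_b)$ with $a,b\geq2$ contribute nothing,
since $\zeta_k\perp S$. Each of the $N-1$ others contributes
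$\sum\overline{C_{ijJ}}\,C_{klJ}\langle\zeta_i,w_{jl}\phi_k\rangle$. The last term
is thus $\langle\zeta,\W\Phi\rangle$, and the two expressions agree.
\end{proof}

\subsection{Conservation laws}

\begin{prop}\label{prop:cons}
Let $C\in\cC^1([0,T);\cA)$ and
$\Phi\in\cC^0([0,T);H^1)^K\cap\cC^1([0,T);H^{-1})^K$ solve \eqref{working}, with
$\Gamma(C(t))$ invertible for all $t$ and $(C(0),\Phi(0))\in\cF_{N,K}$. Then:
\begin{itemize}
\item[(a)] $(C(t),\Phi(t))\in\partial\cF_{N,K}$ for all $t$;
\item[(b)] $\Psi=\pi(C,\Phi)$ satisfies the Dirac--Frenkel principle: the residual
$i\partial_t\Psi-\cH_N\Psi$ belongs to $L^2$ and is orthogonal to
$\mathbf T_\Psi$;
\item[(c)] if $\Phi\in\cC^0([0,T);H^2)^K\cap\cC^1([0,T);L^2)^K$, then $\cE(\Psi)$
is constant.
\end{itemize}
\end{prop}

\begin{proof}
(a) The norm of $C$ is constant because $\K$ is Hermitian. Put
$G_{kl}=\langle\phi_k,\phi_l\rangle$ and
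$B_{kl}=\langle\phi_k,(\Gamma^{-1}\W\Phi)_l\rangle$. Then
$\langle\phi_k,F_l\rangle=((\I-G)B)_{kl}$, and \eqref{F} yields
\[
i\,\frac{dG}{dt}=(\I-G)B-B^*(\I-G).
\]
This is a linear homogeneous equation for $\I-G$ with continuous coefficients.
Hence $G=\I$ for all $t$.

(b) A tensor product with one factor in $H^{-1}$ and the others in $L^2$ lies in
$H^{-1}(\R^{3N})$, continuously. So the product rule applies in that space:
\[
i\partial_t\Psi=D(\K C,\bH\Phi+F)=\sum_a\bH_{x_a}\Psi+D(\K C,F).
\]
The residual is therefore $D(\K C,F)-V\Psi$, and Lemma \ref{lem:proj} applies.

(c) Now $\Psi\in\cC^0(H^2)\cap\cC^1(L^2)$ and $\partial_t\Psi\in\mathbf T_\Psi$.
By (b),
\[
\frac{d}{dt}\cE(\Psi)=2\operatorname{Re}\langle\partial_t\Psi,\cH_N\Psi\rangle
=2\operatorname{Re}\langle\partial_t\Psi,i\partial_t\Psi\rangle=0.\qedhere
\]
\end{proof}

\section{Analysis of the MCTDHF Cauchy problem}\label{sec:cauchy}

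Let $X_m=\cA\times H^m(\R^3)^K$. In this section $m\in\{1,2\}$. If $U$ is smooth
and bounded together with all its derivatives (for instance $U=0$), then $m$ may
be any positive integer.

\begin{thm}[Well-posedness]\label{thm:cauchy}
Let $(C^0,\Phi^0)\in\partial\cF_{N,K}\cap X_m$, let $E=\cE(\pi(C^0,\Phi^0))$, and
let $\rho$ be as in Lemma \ref{lem:energy}. There is a maximal time
$T^\star\in(0,+\infty]$, independent of $m$, with the following properties.
\begin{itemize}
\item[(i)] System \eqref{working} with initial data $(C^0,\Phi^0)$ has a unique
solution with
\[
C\in\cC^1([0,T^\star);\cA),\qquad
\Phi\in\cC^0([0,T^\star);H^m)^K\cap\cC^1([0,T^\star);H^{m-2})^K .
\]
For each $T<T^\star$, the solution depends continuously in $\cC^0([0,T];X_m)$ on
the initial data in $X_m$.
\item[(ii)] $(C(t),\Phi(t))\in\partial\cF_{N,K}$ for all $t<T^\star$. In
particular $\Gamma(C(t))$ is invertible.
\item[(iii)] $\Psi=\pi(C,\Phi)$ satisfies $\cE(\Psi(t))=E$ for all $t<T^\star$.
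\item[(iv)] $\Psi$ satisfies the Dirac--Frenkel principle.
\item[(v)] If $T^\star<+\infty$, then
\begin{equation}\label{rate}
\mu(C(t))\leq N\kappa^2\rho^2\,(T^\star-t)^2\qquad\text{for all }t<T^\star .
\end{equation}
Consequently $\|\Gamma(C(t))^{-1}\|\to+\infty$ as $t\nearrow T^\star$, and
$\int_0^{T^\star}\|\Gamma(C(t))^{-1}\|^p\,dt=+\infty$ for every $p\geq1/2$.
\end{itemize}
\end{thm}

The alternative in \cite[Theorem 4.1]{BCMT} is the case $p=3/2$. We prove (i),
(ii) and (iv) in Subsection \ref{ss:local}, and the rest in Subsection
\ref{ss:max}. The proof uses the following standard result
(\cite{Se}, \cite[\S4.3]{CH}).

\smallskip\noindent
\emph{Let $e^{tA}$ be a strongly continuous group of isometries of a Banach space
$Y$, and let $f:Y\to Y$ be Lipschitz on bounded sets. For each $y^0\in Y$ the
equation $y(t)=e^{tA}y^0+\int_0^te^{(t-s)A}f(y(s))\,ds$ has a unique maximal
solution $y\in\cC^0([0,\tau);Y)$, with $\tau>0$. If $\tau<+\infty$, then
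$\|y(t)\|_Y\to+\infty$ as $t\nearrow\tau$. If $y^0_n\to y^0$ and $T<\tau$, then the
corresponding solutions exist on $[0,T]$ for large $n$ and converge to $y$
uniformly there.}

\subsection{Local theory}\label{ss:local}
By \eqref{hardy} and the Kato--Rellich theorem, $\bH$ is self-adjoint on $H^2$ and
bounded below, with form domain $H^1$. Thus, for large $\lambda$, the domain of
$(\bH+\lambda)^{m/2}$ is $H^m$ when $m=1,2$. For smooth $U$ this holds for every
$m$, by elliptic regularity. In all cases $e^{-it\bH}$ is a group of isometries of
$H^m$ for the equivalent norm $\|(\bH+\lambda)^{m/2}\cdot\|$. The nonlinear terms
are handled by a single estimate.

\begin{lem}\label{lem:product}
For every integer $m\geq1$,
\[
\|(v*(\bar fg))\,u\|_{H^m}\lesssim
\sum_{\substack{0\leq a,b,c\leq m\\ a+b+c\leq m+1}}
\|f\|_{H^a}\|g\|_{H^b}\|u\|_{H^c}.
\]
\end{lem}

\begin{proof}
By density we may take $f,g,u\in\cC_c^\infty$. A derivative of order at most $m$
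of the product is a sum of terms
$(v*(\overline{\partial^\alpha f}\,\partial^\beta g))\,\partial^\gamma u$ with
$|\alpha|+|\beta|+|\gamma|\leq m$. Apply \eqref{sup}, placing the $H^1$ norm on
whichever of $\partial^\alpha f$, $\partial^\beta g$ has lower order. That order
is at most $m/2$, hence at most $m-1$.
\end{proof}

Let $\Lambda[C,\Phi]$ be the derivative of the quadratic map $\Gamma$ at $C$ in
the direction $-i\K[\Phi]C$. We add a $K\times K$ matrix $\M$ to the unknowns and
solve
\begin{equation}\label{poly}
i\frac{dC}{dt}=\K[\Phi]C,\qquad
\frac{d\M}{dt}=-\M\Lambda\M,\qquad
i\partial_t\Phi=\bH\Phi+\M(1-\bP_\Phi)\W[C,\Phi]\Phi,
\end{equation}
with initial data $(C^0,\Gamma(C^0)^{-1},\Phi^0)$, in the space
$Y_m=\cA\times\C^{K\times K}\times(H^m)^K$. By Lemma \ref{lem:product}, the
right-hand sides other than $\bH\Phi$ are finite sums of bounded real-multilinear
expressions on $Y_m$. They are therefore Lipschitz on bounded sets, and the result
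quoted above gives a maximal solution on an interval $[0,T_m)$, continuous with
respect to the data. The nonlinear terms being continuous in time with values in
$Y_m$, the integral equation is equivalent to \eqref{poly} with
$\Phi\in\cC^0(H^m)^K\cap\cC^1(H^{m-2})^K$.

Along this solution $\frac d{dt}\Gamma(C)=\Lambda$, so
\[
\frac d{dt}(\I-\Gamma\M)=-(\I-\Gamma\M)\Lambda\M .
\]
Hence $\Gamma\M=\I$ on $[0,T_m)$. The matrix $\Gamma$ is thus invertible and
$(C,\Phi)$ solves \eqref{working}. Conversely, any solution of \eqref{working} in
the class (i) gives a solution $(C,\Gamma(C)^{-1},\Phi)$ of \eqref{poly} until its
density matrix first becomes singular. Up to that time it coincides with ours, so
by continuity that time cannot be less than $T_m$. This proves (i) on $[0,T_m)$.
Proposition \ref{prop:cons} gives (ii) and (iv) on the same interval.

\subsection{Maximal solution and blow-up alternative}\label{ss:max}
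We set $T^\star=T_1$.

\smallskip\noindent\emph{Independence of $m$.}
Let $m\geq2$. Clearly $T_m\leq T_{m-1}$. Suppose that $T_m<T_{m-1}$. Then $\M$ and
$\|\Phi\|_{H^{m-1}}$ are bounded on $[0,T_m)$. In Lemma \ref{lem:product} at most
one of $a,b,c$ equals $m$, because $2m>m+1$. Also
$\|\bP_\Phi f\|_{H^m}\lesssim\|\Phi\|_{H^m}\|f\|$. Therefore
$\|F\|_{H^m}\leq\mathrm{const}\,\|\Phi\|_{H^m}$ on $[0,T_m)$. Gronwall's lemma,
applied to the integral equation, bounds $\|\Phi\|_{H^m}$ on $[0,T_m)$. This
contradicts the maximality of $T_m$. Hence $T_m=T^\star$.

\smallskip\noindent\emph{Proof of (iii).}
For $H^2$ data this is Proposition \ref{prop:cons}(c). In general, approximate
$\Phi^0$ in $H^1$ by $H^2$ functions, orthonormalize them by the Gram--Schmidt
process, and keep $C^0$ fixed. For $T<T^\star$ the corresponding solutions
converge to $(C,\Phi)$ in $\cC^0([0,T];X_1)$. By the previous step they stay in
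$X_2$ on $[0,T]$, so their energies are constant. We conclude by the continuity
of $\cE\circ\pi$ on $X_1$.

\smallskip\noindent\emph{Proof of (v).}
Write $\mu(t)=\mu(C(t))$. By (ii), (iii) and Lemma \ref{lem:energy},
\begin{equation}\label{apriori}
\|C\|=1,\qquad\|\M\|\leq\sqrt K/\mu,\qquad\|\Phi\|_{H^1}^2\leq K+\rho^2/\mu .
\end{equation}
If $T^\star<+\infty$, the $Y_1$ norm tends to infinity, so $\mu(s)\to0$ as
$s\nearrow T^\star$. On the other hand, \eqref{K} and Lemma \ref{lem:energy} give
\[
\Big\|\frac{dC}{dt}\Big\|=\big\|(\Phi^{\otimes N})^*V\Psi\big\|
\leq\|V\Psi\|\leq\kappa\rho .
\]
By \eqref{lip}, $\sqrt{\mu(t)}\leq\sqrt{\mu(s)}+\sqrt N\kappa\rho\,(s-t)$ for
$t<s<T^\star$. Letting $s\nearrow T^\star$ gives \eqref{rate}, and the rest of (v)
follows from $\|\Gamma^{-1}\|\geq1/\mu$. Theorem \ref{thm:cauchy} is proved.\qed

\subsection{Higher regularity with point nuclei}
Coulomb singularities are known to limit the smoothness of Schr\"odinger
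evolutions (see for example \cite{YB}). Here they make the restriction $m\leq2$
necessary.

\begin{prop}\label{prop:H3}
Let $U$ and $v$ be given by \eqref{coulomb}. Let
$(C^0,\Phi^0)\in\partial\cF_{N,K}$ with $\Phi^0\in\cC_c^\infty(\R^3)^K$ and
$\phi^0_1(R_1)\neq0$. Then there is no $T\in(0,T^\star)$ for which
$\Phi\in\cC^0([0,T];H^3)^K$.
\end{prop}

\begin{proof}
Suppose there is such a $T$. For $t\leq T$ put $g=\int_0^t\phi_1(s)\,ds\in H^3$.
Integrating \eqref{F} in time gives
\[
Ug=i\big(\phi_1(t)-\phi_1^0\big)+\tfrac12\Delta g-\int_0^tF_1(s)\,ds
\in H^1\subset L^6 .
\]
Since $g$ is continuous and $|U|^6$ is not integrable near $R_1$, we must have
$g(R_1)=0$. Thus $\int_0^t\phi_1(s,R_1)\,ds=0$ for all $t\leq T$. The integrand is
continuous, so $\phi^0_1(R_1)=0$, a contradiction.
\end{proof}

Such data exist whenever $\partial\cF_{N,K}$ is non-empty, since the rank
condition involves $C^0$ only. For data in $H^m$ with $m\geq3$, Theorem
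\ref{thm:cauchy} of course still applies with $m=2$.

\section{An energy criterion for global-in-time existence}\label{sec:global}

If $K=N$, then $\Gamma=\I$, and $T^\star=+\infty$ by \eqref{rate}. We now assume
$K>N$. For $K'\geq N$ let
\[
\cI(K')=\inf\big\{\cE(\pi(C,\Phi)):(C,\Phi)\in\cF_{N,K'},\ \Phi\in(H^1)^{K'}\big\}.
\]
This number is finite by the proof of Lemma \ref{lem:energy}, and
$\cI(K)\leq\cI(K-1)$.

\begin{thm}\label{thm:global}
Let $(C^0,\Phi^0)\in\partial\cF_{N,K}\cap X_1$ have energy $E$. For all
$t<T^\star$,
\begin{equation}\label{gap}
\cI(K-1)-E\leq\big(\cI(K-1)-\cI(K)+2\kappa\rho\big)\sqrt{\mu(C(t))}.
\end{equation}
In particular, if $T^\star<+\infty$, then $E\geq\cI(K-1)$.
\end{thm}

Together with \eqref{apriori}, this has an immediate consequence.

\begin{cor}
If $E<\cI(K-1)$, then $T^\star=+\infty$. Moreover $\|\Gamma(C(t))^{-1}\|$ and
$\|\Phi(t)\|_{H^1}$ are bounded on $[0,+\infty)$, with bounds given explicitly by
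\eqref{gap} and \eqref{apriori}.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Fix $t$. For a unitary $K\times K$ matrix $u$, replacing the map $\Phi$ by
$\Phi\circ u$ and $C$ by $(u^*)^{\otimes N}C$ leaves $\Psi$ unchanged and replaces
$\Gamma$ by $\bar u^*\Gamma\bar u$. We may therefore assume that $\Gamma$ is
diagonal, with $\Gamma_{KK}=\mu$. Write
\[
\Psi=\Psi_++\Psi_-,\qquad
\Psi_+=\sum_{\sigma\not\ni K}c_\sigma\Phi_\sigma,\qquad
\Psi_-=\sum_{\sigma\ni K}c_\sigma\Phi_\sigma .
\]
Then $\|\Psi_-\|^2=\mu$ and $\|\Psi_+\|^2=1-\mu$. Since $\Psi_+$ involves only
$K-1$ orbitals,
\begin{equation}\label{pieces}
\cE(\Psi_+)\geq(1-\mu)\,\cI(K-1),\qquad\cE(\Psi_-)\geq\mu\,\cI(K).
\end{equation}

Now change $\phi_K$ into $-\phi_K$, keeping $C$ fixed. This turns $\Psi_++\Psi_-$
into $\Psi_+-\Psi_-$. As $\Gamma$ is diagonal, it changes neither of the two sums
in \eqref{onebody}. By the parallelogram identity,
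\[
\cE_0(\Psi)=\cE_0(\Psi_+)+\cE_0(\Psi_-),\qquad
\|\nabla\Psi\|^2=\|\nabla\Psi_+\|^2+\|\nabla\Psi_-\|^2 .
\]
The first equality shows that only the interaction couples the two pieces:
\[
\cE(\Psi)=\cE(\Psi_+)+\cE(\Psi_-)+2\operatorname{Re}\langle V\Psi_+,\Psi_-\rangle .
\]
The second gives $\|\Psi_+\|_{H^1}\leq\|\Psi\|_{H^1}\leq\rho$, so that
$\|V\Psi_+\|\leq\kappa\rho$ by \eqref{hardyN}. With \eqref{pieces} and the
conservation of energy, we obtain
\[
E\geq(1-\mu)\,\cI(K-1)+\mu\,\cI(K)-2\kappa\rho\sqrt\mu .
\]
Since $\mu\leq\sqrt\mu$, this implies \eqref{gap}. If $T^\star<+\infty$, let
$t\nearrow T^\star$ in \eqref{gap} and use \eqref{rate}.
\end{proof}

\section{Extensions}\label{sec:ext}

Apart from Proposition \ref{prop:H3}, the potentials entered only through
\eqref{hardy}. Theorems \ref{thm:cauchy} and \ref{thm:global} therefore hold for
screened and for attractive Coulomb interactions. By the H\"older and Sobolev
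inequalities they also hold for real $U$ and real even $v$ in $L^3+L^\infty$. No
sign condition on $v$ and no decay of $U$ at infinity is required. The closing
section of \cite{BCMT} indicates a further extension to $L^p+L^\infty$ with
$p>3/2$. For $p<3$ such potentials need not satisfy \eqref{hardy}, and we do not
treat them.

\end{document}
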